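# Entanglement of polynomial dynamical pairs by Mahler's method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Favre and Gauthier describing when two polynomial dynamical pairs over a number field are simultaneously preperiodic at infinitely many parameters. The Green functions are compared at one archimedean place and near one branch at infinity, and an auxiliary polynomial does the rest. We recover the dynamical André–Oort conjecture for curves of polynomials.

## Introduction

Baker and DeMarco [BD1, BD2] discovered that two marked points in families of polynomials can be simultaneously preperiodic infinitely often only for an algebraic reason. The general statement, for two families of any degrees over any curve defined over a number field, is the central theorem of the book of Favre and Gauthier [FG]. This paper gives a much shorter proof of it.

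**Polynomial dynamical pairs.** Let $C$ be an irreducible affine curve over a field $\mathbb K\subset\mathbb C$. A *family* of degree $d$ is a polynomial $P\in\mathbb K[C][z]$ of degree $d$ with invertible leading coefficient. A *dynamical pair* $(P,a)$ consists of a family of degree $d\ge2$ and a marked point $a\in\mathbb K[C]$.

Let $\mathrm{Preper}(P,a)$ be the set of $t\in C(\bar{\mathbb K})$ such that $a(t)$ is preperiodic for $P_t$. The pair is *active* if this set is infinite and different from $C(\bar{\mathbb K})$. A polynomial is *integrable* if it is conjugate, over an algebraic closure, to $z^d$ or to $\pm T_d$, where $T_d(z+z^{-1})=z^d+z^{-d}$. A family is *non-integrable* if its generic member is not integrable.

The Green function of the pair and, over a number field, its height are
$$g_{P,a}(t)=\lim_n d^{-n}\log^+|P_t^n(a(t))|,\qquad h_{P,a}(t)=\lim_n d^{-n}h\big(P_t^n(a(t))\big).$$
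The first limit is locally uniform on $C(\mathbb C)$. The zero set of $h_{P,a}$ is $\mathrm{Preper}(P,a)$.

**Unlikely intersections.** Our goal is the following result, which is Theorem B of [FG].

**Theorem A.** *Let $(P,a)$ and $(Q,b)$ be active non-integrable pairs of degrees $d,\delta\ge2$ on an irreducible curve $C$, all defined over a number field $\mathbb K$. The following are equivalent.*

1. *$\mathrm{Preper}(P,a)\cap\mathrm{Preper}(Q,b)$ is infinite.*
2. *The heights $h_{P,a}$ and $h_{Q,b}$ are proportional.*
3. *There are integers $N,M\ge1$ and $r,s\ge0$, and families $R,\tau,\pi$ of degree $\ge1$, such that*
$$\tau\circ P^N=R\circ\tau,\qquad \pi\circ Q^M=R\circ\pi,\qquad \tau(P^r(a))=\pi(Q^s(b)).$$

The families in (3) are parametrized by $C$ if $C$ is smooth, or if $P$ and $Q$ are monic. Otherwise they are parametrized by the normalization of $C$. This proviso is absent from [FG], but it is necessary (Example 4.1).

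**Marked points and special curves.** For a monic centered non-integrable $P$, the symmetry group $\Sigma(P)$ is the finite group of rotations $z\mapsto\omega z$ such that $P(\omega z)=\omega^dP(z)$. In general it is defined by conjugation. A family is *primitive* if it cannot be written as $\sigma\cdot Q^n$ with $\sigma\in\Sigma(P)$, $n\ge2$, and $Q$ defined over an algebraic extension of $\mathbb K(C)$. The same tools give the number field case of [FG, Theorem D], and [FG, Theorem G].

**Theorem B.** *Let $P$ be a primitive non-integrable family with two active marked points $a,b$, defined over a number field. Then $\mathrm{Preper}(P,a)\cap\mathrm{Preper}(P,b)$ is infinite if and only if $P^s(b)=\sigma\cdot P^r(a)$ for some $\sigma\in\Sigma(P)$ and $r,s\ge0$.*

**Theorem C.** *Let $P$ be a non-isotrivial complex family with marked critical points, parametrized by an irreducible curve containing infinitely many post-critically finite (PCF) parameters. Then one of the following holds.*

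1. *On a finite cover, $P=\sigma\cdot Q^n$ with $\sigma\in\Sigma(P)$, $n\ge2$, and $Q$ a family with infinitely many PCF parameters.*
2. *The set $\mathsf A$ of critical points that are not stably preperiodic is non-empty, and any $c,c'\in\mathsf A$ satisfy a relation $P^s(c')=\sigma\cdot P^r(c)$ with $\sigma\in\Sigma(P)$.*

**Earlier proofs.** The proof in [FG] is the only one we know of Theorem A in this generality. It has four main steps.

- The heights are shown to be adelic, using the continuity of Green functions at infinity.
- Equality of bifurcation measures is promoted to equality of Green functions. This uses transversality, Tan Lei's similarity, and rigidity results of Zdunik and of Eremenko–van Strien.
- The degrees are shown to be multiplicatively dependent by computing Hölder exponents.
- The relation (3) is obtained from Xie's algebraization theorem and Ritt's theory, working at all places and all branches at infinity.

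The first step can now be replaced by the equidistribution theorems of [YZ] or [Ga]. Ji and Xie [JX1, JX2] have treated rational maps, and bases of any dimension, by renormalization at generic parameters and local rigidity. Their theorems concern maps of a common degree.

**Overview of the proof.** We use none of these tools. Apart from textbook material, the proof of Theorem A quotes two general results, the second of which is stated in §3.

**Theorem 1** (Benedetto [Be], DeMarco [De]). *Suppose that $(P,a)$ is not conjugate to a constant pair after a base change, and that $a$ is not stably preperiodic. Then the degrees of the rational functions $P^n(a)$ are unbounded.*

In particular these degrees are unbounded for an active pair. The second result is the arithmetic Hilbert–Samuel inequality on a projective curve.

In §3 we run the usual equidistribution argument for all the functions $\max\{\rho_1g_{P,a},\rho_2g_{Q,b}\}$. The maximum principle then shows that the two Green functions are proportional near a branch at infinity. In §2 we show that this one local relation suffices. We construct an auxiliary polynomial in $P^n(a)$, $Q^m(b)$ and *their derivatives with respect to the parameter*. If $d$ and $\delta$ were multiplicatively independent, a Böttcher coordinate would satisfy a first order differential equation, which §1 rules out. The same construction, without derivatives, produces the invariant curve.

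**Origin of the ideas.** The plan of combining equidistribution with Böttcher coordinates, and the polynomials $\hat P_k$ below, are due to Baker and DeMarco [BD2]. The variational argument is that of [SUZ]. The idea of applying it to approximations of a height comes from [Kü, YZ, Ga].

The auxiliary polynomial is Mahler's method [Ni], which was applied to Böttcher coordinates by Becker and Bergweiler [BB1]. Step (III) of §2 is a function field version of results for equal degrees by Nguyen [Ng] and Xie [Xi]; see also [SY, §3]. Lemma 1.1 is a special case of [BB2], and Lemma 1.2 is essentially contained in [MS], [Pa, §4] and [FG]. We give direct proofs of both. To our knowledge, the use of maxima in §3 and the use of derivatives to compare the degrees are new.

**Notations.**

- $a_n=P^n(a)$ and $b_n=Q^n(b)$.
- $F=\mathbb C(C)$, and $\deg f$ is the number of poles of $f\in F$, with multiplicity.
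- For smooth $C$, $\bar C$ is the smooth completion. A *branch at infinity* is a point of $\bar C\setminus C$.
- $D=X\,\frac{d}{dX}$.
- $\Delta$ is the Laplacian, normalized by $\Delta\log|z|=\delta_0$.

## 1. Böttcher coordinates

We prove two formal properties of Böttcher coordinates, and then recall their behaviour near a branch at infinity.

Let $P$ be a monic polynomial of degree $d\ge2$ over a field $L$ of characteristic $0$. The series
$$\varphi_P(z)=z\prod_{n\ge0}\left(\frac{P^{n+1}(z)}{P^n(z)^d}\right)^{1/d^{n+1}}\in L((1/z))\tag{1}$$
is the only one of the form $z+O(1)$ such that $\varphi_P\circ P=\varphi_P^d$. Define $\alpha=\alpha_P=X^{-1}+\sum_{j\ge0}\alpha_jX^j$ by $\varphi_P(\alpha(X))=1/X$, and let $\hat P_k$ be the polynomial part of $\varphi_P^k$. Then
$$\alpha(X^d)=P(\alpha(X)),\qquad \hat P_k(\alpha(X))=X^{-k}+O(X).\tag{2}$$
These objects do not change when $P$ is replaced by an iterate. Their coefficients are polynomials over $\mathbb Q$ in those of $P$. We always write $\beta=\alpha_Q$.

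### 1.1. Differential equations

**Lemma 1.1.** *If $P$ is not integrable, then $\alpha$ and $D\alpha$ are algebraically independent over $L$. In particular $\alpha$ is transcendental over $L(X)$.*

*Proof.* We may assume $L$ algebraically closed. Suppose that $y=D\alpha$ is algebraic over $L(\alpha)$, with minimal equation $y^k+\dots+c(\alpha)=0$, where $c\in L(z)^*$. The substitution $X\mapsto X^d$ sends $\alpha$ to $P(\alpha)$ and $y$ to $P'(\alpha)y/d$. By uniqueness of the minimal equation,
$$c\circ P=(P'/d)^k\,c.$$
For $z\in L$ set $m(z)=1-\mathrm{ord}_z(c)/k$. Comparing orders at infinity and at $z$, we get
$$\sum_{z\in L}(1-m(z))=1,\qquad m(z)=\deg_z(P)\cdot m(P(z)).$$

As $P$ is not conjugate to $z^d$, every $z$ has infinitely many iterated preimages, and $m=1$ at one of them. So $1/m(z)$ is a positive integer. Each non-zero term of the sum therefore lies in $[\frac12,1)$, and there are exactly two such terms, both equal to $\frac12$.

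After an affine conjugacy, $c$ is proportional to $(z^2-4)^{k/2}$. Comparing leading coefficients gives $d^2(P^2-4)=(z^2-4)P'^2$. Differentiating, we obtain Chebyshev's equation $d^2P=(z^2-4)P''+zP'$, so $P$ is a multiple of $T_d$. Since $P(2)^2=4$, we get $P=\pm T_d$, a contradiction.

Finally, if $\alpha$ were algebraic over $L(X)$, then $D\alpha$ would be too, and the two would be dependent. ∎

### 1.2. Algebraic relations

**Lemma 1.2.** *Let $P,Q$ be monic non-integrable polynomials of the same degree $d$ over an algebraically closed field $L$. Let $\zeta^{d-1}=1$, and let $p,q\ge1$ be coprime. Suppose that $x=\alpha(X^q)$ and $y=\beta(\zeta X^p)$ are algebraically dependent over $L$. Then $\tau=\hat P_p$ and $\pi=\zeta^q\hat Q_q$ satisfy*
$$\tau(x)=\pi(y),\qquad \tau\circ P=R\circ\tau,\qquad \pi\circ Q=R\circ\pi$$
*for some $R\in L[z]$.*

*Proof.* Let $Z$ be the smooth projective curve with function field $L(x,y)\subset L((X))$, and let $S\subset Z$ be the set of poles of $x$ or $y$. The substitution $X\mapsto X^d$ sends $(x,y)$ to $(P(x),Q(y))$. It thus defines a map $f\colon Z\to Z$ of degree $d$ with $f^{-1}(S)=S$. This map fixes the point $o\in S$ given by the $X$-adic valuation. By Riemann–Hurwitz, $\chi(Z\setminus S)\le d\,\chi(Z\setminus S)$. So $Z$ is rational and $\#S\le2$.

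Suppose that $S=\{o,o'\}$, and let $v$ be a generator of $L(x,y)$ with divisor $o-o'$. Then $v(X^d)$ is a constant multiple of $v(X)^d$. Such a series is a monomial, as one sees by dividing by the leading terms and comparing the first non-constant terms. Hence $x\in L(X)$, contrary to Lemma 1.1.

So $S=\{o\}$. By (2), the function $\tau(x)-\pi(y)$ vanishes at $o$. It has no pole, so it is zero.

Put $T=\tau(x)=\pi(y)$. The degree of $L(x)\cap L(y)$ over $L(T)$ divides both $p$ and $q$, so these two fields are equal. Hence $\tau(P(x))=\pi(Q(y))$ equals $R(T)$ for a rational function $R$. Since $R\circ\tau$ is a polynomial, so is $R$. ∎

### 1.3. Behaviour near a branch at infinity

Let $(P,a)$ be a complex pair on a smooth curve $C$, with $P=z^d+p_1z^{d-1}+\dots+p_d$. Fix a branch at infinity $\mathfrak c$ and a local parameter $t\in F$ at $\mathfrak c$, so that $F\subset\mathbb C((t))$. Write $\mathrm{ord}$ for the order in $t$. Choose an integer $c\ge1$ such that $2(1+\sum|p_i(t)|)\le|t|^{-c}$ for small $t$. We say that $a$ *escapes at $\mathfrak c$* if $\mathrm{ord}\,a_n<-c$ for some $n$.

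**Lemma 1.3.**

1. *We have $\mathrm{ord}\,\alpha_j\ge-c(j+1)$ for all $j$.*
2. *If $\mathrm{ord}\,a<-c$, there is a holomorphic germ $u$, of order $-\mathrm{ord}\,a$, such that $a_n=\alpha(u^{d^n})$ for all $n\ge0$ and $g_{P,a}=-\log|u|$ near $\mathfrak c$.*
3. *Near $\mathfrak c$ we have $g_{P,a}=O(\log|t|^{-1})$. If $a$ does not escape at $\mathfrak c$, then $g_{P,a}=o(\log|t|^{-1})$.*

*Proof.* For $|z|\ge|t|^{-c}$ we have $|P_t(z)/z^d-1|\le\frac12$ and $|P_t(z)|\ge|z|$. So the product (1) converges uniformly there, and $\log|\varphi_{P_t}|$ is the Green function $g_{P_t}$ of $P_t$.

The quotient $z/\varphi_{P_t}(z)$ is a bounded holomorphic function of $(t,1/(t^cz))$, so it extends across $t=0$. It equals $1$ at $z=\infty$. By the inverse function theorem, $X\alpha(X)$ is a holomorphic function of $(t,X/t^c)$ near the origin. This proves (1), and also (2) with $u=1/\varphi_P(a)$.

By the maximum principle, $g_{P_t}(z)\le\log\max\{|z|,|t|^{-c}\}+\log2$ for all $z$. Taking $z=a_n(t)$ bounds $d^ng_{P,a}(t)$ for each $n$, which proves (3). ∎

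We always have $\deg a_n=O(d^n)$. If the pair is active, Theorem 1 shows that $a$ escapes at some branch, and then $\deg a_n\asymp d^n$.

## 2. Dynamical pairs with proportional Green functions

This section contains the core of the proof. It uses no arithmetic.

**Theorem 2.1.** *Let $(P,a)$ and $(Q,b)$ be complex monic non-integrable pairs on a smooth curve, and suppose that $a$ escapes at $\mathfrak c$.*

1. *The $1$-form $\partial g_{P,a}$ does not agree near $\mathfrak c$ with a rational $1$-form on $C$.*
2. *Suppose that $g_{Q,b}=\kappa\,g_{P,a}$ near $\mathfrak c$ for some $\kappa>0$. Then there are integers $N,M\ge1$ and $r,s\ge0$, coprime integers $p,q\ge1$, a constant $\zeta$, and $\xi\in t\,\mathbb C[[t]]$ such that*
$$d^N=\delta^M,\qquad \zeta^{d^N-1}=1,\qquad a_r=\alpha(\xi^q),\qquad b_s=\beta(\zeta\xi^p),$$
*and the series $\alpha(X^q)$ and $\beta(\zeta X^p)$ are algebraically dependent over $F$.*

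### 2.1. The auxiliary polynomial

Let $X=(X_1,\dots,X_k)$, and let $\Lambda$ be a finite, possibly empty, tuple of further variables. Consider series $f=\sum_{j\in\mathbb Z^k}f_jX^j$ with exponents bounded below and coefficients in $\mathbb C((t))[\Lambda]$. We call $f$ *tame* if $\mathrm{ord}\,f_j\ge-c(|j|+1)$ for some $c$. Here $|j|=\sum|j_i|$, and $\mathrm{ord}\,f_j$ is the least order of a coefficient of the polynomial $f_j$.

Tame series form a ring. They can be evaluated at $\Lambda=\lambda$ and $X=\xi$ whenever $\lambda$ is a complex tuple and the $\xi_i\in\mathbb C((t))^*$ have large order. By Lemma 1.3, $\alpha$ and $\beta$ are tame.

**Lemma 2.2.** *Let $f_1,\dots,f_l$ be tame series in $k$ variables. Assume one of the following:*

- *(a) $l>k$, and their coefficients lie in $F[\Lambda]$;*
- *(b) $l>k+1$, and their coefficients lie in $F[\Lambda]+\theta F[\Lambda]$ for some $\theta\in\mathbb C((t))$.*

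*Suppose that there are sequences $H_n\to\infty$, $\lambda_n$ and $\xi_n=(\xi_{n,1},\dots,\xi_{n,k})$ such that:*

- *(i) $\mathrm{ord}(\xi_{n,i})/H_n\to\gamma_i$, where $\gamma_1,\dots,\gamma_k$ are positive and linearly independent over $\mathbb Q$;*
- *(ii) no non-zero element of $\mathbb C[\Lambda]$ vanishes at $\lambda_n$ for infinitely many $n$;*
- *(iii) each $f_i(\lambda_n,\xi_n)$ lies in $F$ and has degree $O(H_n)$.*

*Then $f_1,\dots,f_l$ are algebraically dependent over $F(\Lambda)$.*

*Proof.* Put $\Pi=X_1\cdots X_k$, and choose $e\ge0$ such that no $\Pi^ef_i$ has a negative exponent. Choose $B$ such that $\sum_i\deg f_i(\lambda_n,\xi_n)\le BH_n$, and an integer $T$ such that
$$T\min_i\gamma_i-el\sum_i\gamma_i>B.\tag{3}$$

Let $A\in F(\Lambda)[Y_1,\dots,Y_l]$ have degree $<m$ in each variable, and consider the power series
$$E=\Pi^{elm}A(f_1,\dots,f_l).$$
In case (a), each coefficient of $E$ is a linear form over $F(\Lambda)$ in the $m^l$ coefficients of $A$. In case (b), it is a polynomial in $\theta$ of degree $<lm$ whose coefficients are such forms. So we can kill all terms of $E$ of degree $<Tm$ by imposing at most $(Tm)^k$, respectively $lm(Tm)^k$, linear conditions. For large $m$ this number is less than $m^l$. We fix such an $m$ and a solution $A\ne0$ with coefficients in $F[\Lambda]$. It remains to prove that $E=0$.

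Suppose not. By (i), there is a unique exponent $j$ occurring in $E$ for which $\gamma\cdot j$ is least. All other exponents $i$ occurring in $E$ satisfy $\gamma\cdot i\ge\gamma\cdot j+\varepsilon$ for some $\varepsilon>0$.

By (ii), $\mathrm{ord}\,E_j(\lambda_n)=\mathrm{ord}\,E_j$ for large $n$. So the term of index $j$ in $E(\lambda_n,\xi_n)$ has order $(\gamma\cdot j+o(1))H_n$. Since $E$ is tame, the term of index $i$ has order at least $(1-o(1))(\gamma\cdot i)H_n$, uniformly in $i$. Hence, for large $n$, $E(\lambda_n,\xi_n)$ is non-zero and has order $(\gamma\cdot j+o(1))H_n$.

The value of $A(f_1,\dots,f_l)$ at $(\lambda_n,\xi_n)$ is therefore a non-zero element of $F$. As $|j|\ge Tm$, it vanishes at $\mathfrak c$ to order at least
$$\Big(T\min_i\gamma_i-el\sum_i\gamma_i-o(1)\Big)mH_n.$$
But it has at most $BmH_n+O(1)$ poles. This contradicts (3). ∎

### 2.2. Proof of Theorem 2.1

Replacing $a$ by an iterate, we may assume that $a_n=\alpha(u^{d^n})$ and $g_{P,a}=-\log|u|$ near $\mathfrak c$. We denote by a dot the derivation $d/dt$, which preserves $F$, and we apply it to series coefficientwise. Put $\theta=\dot u/u\ne0$.

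**(I) Differentiating the orbit.** Consider the tame series
$$f_1=\alpha(X),\qquad f_2=\dot\alpha(X)+\Lambda\,\theta\,D\alpha(X).$$
By the chain rule, their values at $\Lambda=d^n$, $X=u^{d^n}$ are $a_n$ and $\dot a_n$. Both lie in $F$ and have degree $O(d^n)$.

*Claim. For every field $L\supset\mathbb C((t))$, the series $f_1,f_2$ are algebraically independent over $L(\Lambda)$.*

Indeed, put $\mu=1/(\Lambda\theta)$, so that $\mu f_2=D\alpha+\mu\dot\alpha$. A polynomial relation between $f_1$ and $\mu f_2$ can be taken with coefficients in $L[\mu]$, not all divisible by $\mu$. Setting $\mu=0$ gives a non-trivial relation between $\alpha$ and $D\alpha$, contrary to Lemma 1.1.

If $\theta$ belonged to $F$, then Lemma 2.2(a), with $k=1$, $l=2$ and $H_n=d^n$, would contradict the Claim. Since $2\,\partial g_{P,a}=-\theta\,dt$ near $\mathfrak c$, this proves (1).

**(II) Multiplicative dependence of the degrees.** Assume now that $g_{Q,b}=\kappa g_{P,a}$ near $\mathfrak c$. By Lemma 1.3(3), $b$ escapes at $\mathfrak c$. After replacing $b$ by an iterate and changing $\kappa$ accordingly, we have $b_n=\beta(w^{\delta^n})$ with $|w|=|u|^\kappa$. In particular $\dot w/w=\kappa\theta$.

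Consider the series $f_1,f_2$ in the variables $(\Lambda_1,X_1)$, together with
$$f_3=\beta(X_2),\qquad f_4=\dot\beta(X_2)+\Lambda_2\,\kappa\theta\,D\beta(X_2).$$
These four series are algebraically independent over $F(\Lambda_1,\Lambda_2)$. To see this, apply the Claim to $f_3,f_4$, and then to $f_1,f_2$ with the field $L=\mathbb C((t))(\Lambda_2)((X_2))$, which contains $f_3$ and $f_4$.

Suppose that $\log\delta/\log d$ is irrational. Fix a transcendental number $\gamma>0$, and choose integers $r_n,s_n\to\infty$ such that $\delta^{s_n}/d^{r_n}\to\gamma$. We apply Lemma 2.2(b), with $k=2$ and $l=4$, to
$$H_n=d^{r_n},\qquad\lambda_n=(d^{r_n},\delta^{s_n}),\qquad \xi_n=\big(u^{d^{r_n}},w^{\delta^{s_n}}\big).$$

Condition (i) holds with limits $\mathrm{ord}\,u$ and $\gamma\,\mathrm{ord}\,w$. If (ii) failed, it would fail for a polynomial with rational coefficients, because the points $\lambda_n$ are rational. The top homogeneous part of that polynomial would vanish at $(1,\gamma)$, which is impossible. Condition (iii) holds because the four values are $a_{r_n},\dot a_{r_n},b_{s_n},\dot b_{s_n}$.

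So the four series are dependent, a contradiction. Hence $d^N=\delta^M$ for some $N,M\ge1$.

**(III) The algebraic relation.** Replacing $P$ and $Q$ by iterates, we may assume $d=\delta$. Write $\kappa=\mathrm{ord}\,w/\mathrm{ord}\,u=p/q$ in lowest terms. Then $u=\xi^q$ for some germ $\xi$, and $w=\zeta\xi^p$ for a constant $\zeta\ne0$. With $\xi_n=\xi^{d^n}$ we have
$$a_n=\alpha(\xi_n^q),\qquad b_n=\beta(\zeta^{d^n}\xi_n^p).$$

Suppose that $\zeta$ is not a root of unity. Then the numbers $\lambda_n=\zeta^{d^n}$ are distinct, and Lemma 2.2(a) applies to $x=\alpha(X^q)$ and $\Lambda\beta(\Lambda X^p)$. So $\beta(\Lambda X^p)$ is algebraic over $F(\Lambda,x)$. The derivation $\Lambda\,\partial/\partial\Lambda$ preserves this field, so $(D\beta)(\Lambda X^p)$ is also algebraic over it. Thus $\beta$ and $D\beta$ are algebraically dependent over $F(\Lambda)$, contrary to Lemma 1.1.

So $\zeta$ is a root of unity. Replacing $a,b$ and then $P,Q$ by iterates, we may assume that $\zeta^d=\zeta$. Now Lemma 2.2(a), with no variable $\Lambda$, applies to $\alpha(X^q)$ and $\beta(\zeta X^p)$. This proves (2). ∎

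## 3. From common preperiodic parameters to Green functions

In this section, $(P,a)$ and $(Q,b)$ are active monic non-integrable pairs on a smooth curve $C$. They are defined over a number field $\mathbb K\subset\mathbb C$, which we may take to have no real place.

**Theorem 3.1.** *Suppose that $\mathrm{Preper}(P,a)\cap\mathrm{Preper}(Q,b)$ is infinite and that $a$ escapes at $\mathfrak c$. Then $g_{Q,b}=\kappa\,g_{P,a}$ near $\mathfrak c$ for some $\kappa>0$.*

We use the following inequality, in which the curvature of the metric is arbitrary.

**Theorem 2** (Autissier [Au, Proposition 3.3.3]; see also [CL, §4] and [So, Theorem 2]). *Let $\bar{\mathcal L}$ be a line bundle with a smooth hermitian metric on a regular projective model of $\bar C$ over the integers of $\mathbb K$. Assume that its degree on $\bar C$ is positive, and let $h_{\bar{\mathcal L}}$ be the associated absolute height. Then every sequence of distinct points $t_j\in\bar C(\bar{\mathbb K})$ satisfies*
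$$\liminf_j h_{\bar{\mathcal L}}(t_j)\ \ge\ \frac{\bar{\mathcal L}^2}{2[\mathbb K:\mathbb Q]\deg\mathcal L}.$$

### 3.1. Equidistribution for maxima

We begin with a standard bound, which goes back to [CS].

**Lemma 3.2.** *If $\deg a_n$ is unbounded, then $h(a_n(t))$ is bounded uniformly in $n\ge0$ and $t\in\mathrm{Preper}(P,a)$.*

*Proof.* Let $\iota=[1:p_1:\dots:p_d]\colon\bar C\to\mathbb P^d$ be given by the coefficients of $P$. A preperiodic point $z$ of $P_t$ satisfies $|z|_v\le\max\{1,|p_i(t)|_v\}$ at finite places, and the same bound multiplied by $2d+2$ at infinite places. So $h(a_n(t))\le h(\iota(t))+\log(2d+2)$ for all $n$ and all $t\in\mathrm{Preper}(P,a)$.

Choose $n_0$ with $\deg a_{n_0}>2\deg\iota^*\mathcal O(1)$. Ample heights are bounded below, so $2h(\iota(t))\le h(a_{n_0}(t))+O(1)$. Hence $h\circ\iota$ is bounded on $\mathrm{Preper}(P,a)$, and the lemma follows. ∎

Pick distinct points $t_j\in\mathrm{Preper}(P,a)\cap\mathrm{Preper}(Q,b)$. Let $\nu_j$ be the uniform probability measure on the $\mathrm{Gal}(\bar{\mathbb K}/\mathbb K)$-orbit of $t_j$. After extraction, $\nu_j$ converges weakly to a measure $\nu$ on $\bar C(\mathbb C)$.

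**Proposition 3.3.** *Let $\rho_1,\rho_2\ge0$ be real numbers, not both zero, and put $g=\max\{\rho_1g_{P,a},\rho_2g_{Q,b}\}$. Then $\Delta g=m\,\nu$ on $C(\mathbb C)$ for some $m>0$.*

*Proof.* Put $k_n=\lfloor\rho_1\delta^n\rfloor$ and $l_n=\lfloor\rho_2d^n\rfloor$, and consider
$$\Phi_n=[1:a_n^{k_n}:b_n^{l_n}]\colon\bar C\to\mathbb P^2.$$
On a regular model to which $\Phi_n$ extends, let $\bar{\mathcal L}_n$ be the pull-back of $\mathcal O(1)$ with its Fubini–Study metric. Then $\bar{\mathcal L}_n^2\ge0$, since curves in $\mathbb P^2$ have non-negative height.

The degree $e_n$ of $\mathcal L_n$ satisfies $e_n\asymp(d\delta)^n$. After extraction, $e_n/(d\delta)^n\to m>0$. On $C(\mathbb C)$ the curvature of $\bar{\mathcal L}_n$ is $\Delta G_n$, where
$$G_n=\tfrac12\log\big(1+|a_n|^{2k_n}+|b_n|^{2l_n}\big),$$
and $G_n/e_n\to g/m$ locally uniformly. By Lemma 3.2,
$$\sup_j h_{\bar{\mathcal L}_n}(t_j)=O(k_n+l_n+1)=o(e_n).$$

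Let $\psi$ be a smooth real function with compact support in $C(\mathbb C)$, and put $\varpi=2/[\mathbb K:\mathbb Q]$. Multiply the metric by $e^{-\psi}$ at the complex place given by $\mathbb K\subset\mathbb C$. This adds $\varpi\int\psi\,d\nu_j$ to the height of $t_j$. It also adds $\varpi\big(2\int\psi\,\Delta G_n+\int\psi\,\Delta\psi\big)$ to $\bar{\mathcal L}_n^2/[\mathbb K:\mathbb Q]$.

Take $\psi=\varepsilon e_n\chi$, for a fixed test function $\chi$ and $\varepsilon\in\mathbb R$. Apply Theorem 2, divide by $\varpi e_n$, and let $n\to\infty$. We obtain
$$\varepsilon\int\chi\,d\nu\ \ge\ \frac\varepsilon m\int g\,\Delta\chi+\frac{\varepsilon^2}2\int\chi\,\Delta\chi.$$
Letting $\varepsilon\to0$ from both sides gives $m\int\chi\,d\nu=\int g\,\Delta\chi$. ∎

### 3.2. Proof of Theorem 3.1

By Lemma 1.3, $g_{P,a}$ is positive and harmonic on a punctured disk $U$ around $\mathfrak c$. So $\nu(U)=0$, and all the functions $g$ of Proposition 3.3 are harmonic on $U$.

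Pick $t_*\in U$ and put $\kappa=g_{Q,b}(t_*)/g_{P,a}(t_*)\ge0$. The function
$$|\kappa g_{P,a}-g_{Q,b}|=2\max\{\kappa g_{P,a},g_{Q,b}\}-\kappa g_{P,a}-g_{Q,b}$$
is non-negative and harmonic on $U$, and it vanishes at $t_*$. Hence $g_{Q,b}=\kappa g_{P,a}$ on $U$.

It remains to exclude $\kappa=0$. By Proposition 3.3, $H=g_{P,a}-\rho\,g_{Q,b}$ is harmonic on $C(\mathbb C)$ for some $\rho>0$. By Lemma 1.3(3), $H$ has at most logarithmic growth at each branch at infinity. So the holomorphic form $\partial H$ has at most simple poles on $\bar C$, and is rational. If $\kappa=0$, then $\partial g_{P,a}=\partial H$ on $U$, contrary to Theorem 2.1(1). ∎

## 4. Proof of Theorem A

**(3) ⇒ (2).** We have $\deg R=d^N=\delta^M$. For fixed $t$, $h(\tau_t(z))=\deg\tau\cdot h(z)+O(1)$, and likewise for $\pi_t$. Computing the canonical height of $\tau(a_r)=\pi(b_s)$ under $R_t$ in two ways, we get
$$d^r\deg\tau\cdot h_{P,a}=\delta^s\deg\pi\cdot h_{Q,b}.$$

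**(2) ⇒ (1).** The two heights have the same zero set, which is infinite because the pairs are active.

**(1) ⇒ (3).** Let $A$ and $B$ be the leading coefficients of $P$ and $Q$. On a smooth finite cover of $C$, defined over a number field, choose units with $\lambda^{d-1}=A$ and $\mu^{\delta-1}=B$. Take $\lambda=\mu=1$ if $P$ and $Q$ are monic. The families
$$\tilde P(z)=\lambda P(z/\lambda),\qquad \tilde Q(z)=\mu Q(z/\mu)$$
are monic. With the marked points $\lambda a$ and $\mu b$, they satisfy all our assumptions.

By Theorem 1, $\lambda a$ escapes at some branch. Theorem 3.1 shows that Theorem 2.1(2) applies at that branch. We then apply Lemma 1.2 to $\tilde P^N$ and $\tilde Q^M$, and evaluate its first identity at $X=\xi$. This gives the three relations of (3) for the monic pairs. It remains to descend them to $C$.

Let $\varphi(z)=\lambda^{-1}\varphi_{\tilde P}(\lambda z)$. By (1), this series is given by the product $z\prod_n\big(P^{n+1}(z)/(A\,P^n(z)^d)\big)^{1/d^{n+1}}$, so its coefficients lie in $\mathbb K[C]$. Let $\tau\in\mathbb K[C][z]$ be the polynomial part of $\varphi^p$, which is monic. Define $\pi_0$ in the same way from $Q$ and $q$. Conjugating back, the three relations of (3) hold for $\tau$, some polynomial $R$, and
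$$\pi=\eta\,\pi_0,\qquad\eta=\zeta^q\mu^q/\lambda^p.$$

The coefficients of $R$ are obtained by expanding $\tau\circ P^N$ in powers of the monic polynomial $\tau$. So they lie in $\mathbb K[C]$, and the leading one is a power of $A$.

Adding a multiple of $(N,M)$ to $(r,s)$, we may assume $\pi_0(b_s)\ne0$. Then $\eta=\tau(a_r)/\pi_0(b_s)$ lies in $\mathbb K(C)$. A power of $\eta$ is a unit of $\mathbb K[C]$, so $\eta$ is a unit on the normalization of $C$. If $P$ and $Q$ are monic, $\eta$ is a constant. Thus $R,\tau,\pi$ are families as required. ∎

**Example 4.1.** The normalization cannot be avoided in general. Let $C$ be obtained from $\mathbb G_m$, with coordinate $\eta$, by gluing $\eta=1$ to $\eta=-1$. Take
$$P=z^3+\eta^2-1,\qquad Q=\eta^{-1}P(\eta z)=\eta^2z^3+\eta-\eta^{-1},\qquad a=b=0.$$
These pairs are active and non-integrable, and they have the same preperiodic parameters.

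Suppose that (3) holds with families on $C$, and put $\pi_1(z)=\pi(z/\eta)$. Then $N=M$ and $\pi_1\circ P^N=R\circ\pi_1$. The polynomials $\tau\circ P^r$ and $\pi_1\circ P^s$ agree on the infinite $P^N$-orbit of $0$, so they are equal. Comparing leading coefficients at $\eta=\pm1$ shows that $k=\deg\pi$ is even.

Let $\varphi_R$ be a Böttcher coordinate of $R$. The series $v=\varphi_R(\pi_1(\alpha(X)))$ satisfies $v(X^{3^N})=v(X)^{3^N}$, so it is a multiple of $X^{-k}$. Hence $\pi_1(\alpha(X))=\pi_1(\alpha(-X))$. Lemma 1.2, with $p=q=1$ and $\zeta=-1$, gives $\alpha(-X)=-\alpha(X)$. By (2), $P$ is then odd, which is false.

## 5. Marked points and special curves

### 5.1. Proof of Theorem B

After a base change and a conjugacy, $P$ is monic and centered. If $\omega\in\Sigma(P)$, then $P^n(\omega z)=\omega^{d^n}P^n(z)$. So symmetries preserve preperiodicity, and the stated relation is sufficient.

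For the converse we work over $L=\bar F$. We have $\alpha=X^{-1}+O(X)$ and $\hat P_1=z$. We need three facts about a root of unity $\omega$.

**(S1)** *If $\omega\in\Sigma(P)$, then $\alpha(\omega X)=\omega^{-1}\alpha(X)$.* Indeed, $\varphi_P(\omega z)=\omega\varphi_P(z)$ by (1).

**(S2)** *If $\alpha(\omega X^{d^i})=S(\alpha)$ for a polynomial $S$ and some $i\ge0$, then $S=\omega^{-1}P^i$ and $\omega\in\Sigma(P)$.* Indeed, $(S-\omega^{-1}P^i)(\alpha)=O(X)$, which gives the first assertion. Hence $\alpha(\omega X)=\omega^{-1}\alpha(X)$, and (2) yields $P(\omega^{-1}z)=\omega^{-d}P(z)$.

**(S3)** *If $\alpha(\omega X^k)$ is algebraic over $L(\alpha)$, and $\omega'=\omega^{d^n}$ has order prime to $d$, then $\alpha(\omega'X^k)=\omega'^{-1}\hat P_k(\alpha)$.* Indeed, applying $P^n$ to both series and using (2) shows that $\alpha(\omega'X^k)$ is algebraic over $L(\alpha)$. Lemma 1.2 then applies to an iterate of $P$, with $p=k$ and $q=1$.

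Suppose that there are infinitely many common preperiodic parameters. By Theorems 3.1 and 2.1, we have $a_r=\alpha(\xi^q)$ and $b_s=\alpha(\zeta\xi^p)$. Moreover, the fields $L(\alpha(X^q))$ and $L(\alpha(\zeta X^p))$ have the same algebraic closure $\mathcal E$ in $L((X))$.

**Step 1: $q$ divides a power of $d$.** Let $\omega$ have order prime to $d$. By (S1)–(S3), the substitution $X\mapsto\omega X$ preserves $\mathcal E$ if and only if $\omega^q\in\Sigma(P)$. In the same way, it does so if and only if $\omega^p\in\Sigma(P)$.

Suppose that a prime $\ell$ divides $q$ but not $d$. Take $\omega$ of order $\ell$ times the $\ell$-part of $\#\Sigma(P)$. Then $\omega^q\in\Sigma(P)$ and $\omega^p\notin\Sigma(P)$, a contradiction.

So $k=pd^n/q$ is an integer $\ge2$ for some $n$. Put $\omega=\zeta^{d^n}$, which has order prime to $d$. The series $\alpha(\omega X^{kq})=P^n(\alpha(\zeta X^p))$ lies in $\mathcal E$. By (S3), the polynomial $S=\omega^{-1}\hat P_k$ satisfies
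$$S(\alpha(X))=\alpha(\omega X^k),\qquad S(a_r)=b_{s+n}.$$

**Step 2: $k$ and $d$ are multiplicatively dependent.** Iterating the first identity shows that $g_{S,a_r}=-\log|\xi^q|=g_{P,a_r}$ near $\mathfrak c$. If $\epsilon^{k-1}=\omega^{-1}$, the conjugate $\tilde S(z)=\epsilon S(z/\epsilon)$ is monic, and $\alpha_{\tilde S}(X)=\epsilon\,\alpha(\epsilon X)$. This series is not rational, so $\tilde S$ is not integrable. Theorem 2.1 now gives $k=e^i$ and $d=e^j$, with $e\ge2$ an integer and $i,j$ coprime.

**Step 3: conclusion.** Choose $m\ge1$ and $l\ge0$ such that $k^m=ed^l$. Then
$$S^m(\alpha(X))=P^l\big(\alpha(\omega_1X^e)\big)$$
for a root of unity $\omega_1$, so $\alpha(\omega_1X^e)$ is algebraic over $L(\alpha)$. By (S3), $T(\alpha(X))=\alpha(\omega_2X^e)$ for a polynomial $T$ and a root of unity $\omega_2$. Iterating gives $T^j(\alpha(X))=\alpha(\omega_3X^d)$.

By (S2), $P=\omega_3T^j$ with $\omega_3\in\Sigma(P)$. As $P$ is primitive, $j=1$ and $k=d^i$. By (S2) again, $S=\omega^{-1}P^i$ with $\omega\in\Sigma(P)$. Hence $P^{s+n}(b)=\omega^{-1}P^{r+i}(a)$. ∎

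### 5.2. Proof of Theorem C

We follow the reduction of [FG]. After a base change and a conjugacy, $P$ is monic and centered. Such polynomials with marked critical points form an affine space over $\mathbb Q$. Its PCF locus is a countable union of subvarieties defined over $\mathbb Q$, and it is bounded [BH]. So it consists of algebraic points. The image of the parameter curve is therefore defined over a number field, and we may replace $C$ by the normalization of the closure of this image. The family is non-integrable because it is not isotrivial.

Suppose that $P=\sigma\cdot Q^n$ with $\sigma\in\Sigma(P)$ and $n\ge2$. The leading coefficient of $Q$ is a root of unity, and its fixed points are roots of $P(z)-\sigma z$. So the coefficients of $Q$ are integral over $\mathbb C[C]$, and $Q$ is a family on a finite cover. The polynomial $Q^n=\sigma^{-1}P$ has the same critical points and the same preperiodic points as $P$. Hence $Q_t$ is PCF whenever $P_t$ is, and (1) holds.

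Otherwise $P$ is primitive. The set $\mathsf A$ is non-empty because there are only countably many PCF parameters. For $c\in\mathsf A$, the set $\mathrm{Preper}(P,c)$ contains all PCF parameters. By Theorem 1 and Lemma 3.2, it is different from $C(\bar{\mathbb Q})$. So every $c\in\mathsf A$ is active, and Theorem B gives (2). ∎
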